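\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{deff}{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[A Short Proof for Change-Point Tests Based on $U$-Statistics]{A Short Proof of the Limit Theorem for Functional Change-Point Tests Based on $U$-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Wegner and Wendler on the asymptotic distribution of Wilcoxon-type change-point statistics for near-epoch dependent time series in a Hilbert space. The degenerate part of the $U$-statistic is controlled by one coupling of at most four observations and a telescoping sum. The linear part is reduced to the classical invariance principle for martingales. The argument needs $2+\delta$ instead of $4+\delta$ moments, allows slower rates of dependence, and also shows the validity of the dependent wild bootstrap.
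\end{abstract}

\maketitle

\section{Introduction}

Change-point tests for functional data are usually built from sample means, so a few outlying curves can decide their outcome. A robust alternative was proposed by \cite{WW}. For observations $X_1,\dots,X_n$ in a real separable Hilbert space $H$ and a kernel $h:H^2\to H$, they reject the hypothesis of stationarity for large values of
\[
\max_{1\le k<n}\frac1{n^{3/2}}\|U_{n,k}\|,\qquad\text{where}\quad U_{n,k}=\sum_{i=1}^k\sum_{j=k+1}^nh(X_i,X_j).
\]
The choice $h(x,y)=x-y$ gives the CUSUM test, and the spatial sign $h(x,y)=(x-y)/\|x-y\|$ gives a test of Wilcoxon type. Their main theorem states that under the hypothesis, this statistic converges in distribution to the supremum of the norm of an $H$-valued Brownian bridge. In this paper, we will give a simpler proof of that theorem.

For real-valued kernels, such limits were obtained by \cite{CH} under independence and by \cite{DFGW} for functionals of absolutely regular sequences. The latter authors need a bounded kernel and a continuity condition that also applies to dependent pairs of observations. \cite{G24,G26} proved invariance principles for one-sample $U$-statistics under weak conditions, but for observations that are absolutely regular themselves. In the setting of \cite{WW}, the observations can only be approximated in probability by mixing variables, the kernel may be unbounded, and its continuity is known only at independent pairs.

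Most of their proof deals with the degenerate part of Hoeffding's decomposition. They replace all observations by approximations with a window depending on $n$. This destroys the degeneracy, so the kernel has to be replaced as well. They estimate both replacement errors, treat the new statistic with the lemma of \cite{Y} in several cases, and finish with the chaining inequality of \cite{M}. For the linear part, they use the invariance principle of \cite{STW}.

We keep Hoeffding's decomposition, but work with the original statistic throughout. Two observations make this possible. First, the four indices in a covariance of two summands can be split into \emph{three} groups such that, once the groups are made independent, the covariance vanishes and both kernels are evaluated at independent pairs. So the continuity condition applies directly. Second, the moment bounds leave so much room that a telescoping sum is enough to control the maximum. We need no window depending on $n$, no second kernel, no moments of the approximations and no chaining. For the linear part we use a martingale approximation. It also covers the dependent wild bootstrap of \cite{S}, in the version of \cite{WW}, without fourth moments or results on long-run variance estimation.

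The ingredients have a history. Couplings for functionals of mixing sequences, going back to \cite{B}, were used by \cite{BBD}, \cite{DVWW} and \cite{WW}. Our count of covariances by the distances of their indices follows \cite{Y} and especially \cite{DFGW}, whose treatment of the degenerate part is the closest to ours. The telescoping bound is the discrete form of Agmon's inequality. The martingale approximation is the method of \cite{Go} and \cite{Ha}, see also \cite{DMV}, \cite{GP} and, for vector-valued variables, \cite{C}.

\section{Main Results}

We first recall the concepts used by \cite{WW}. As usual for near-epoch dependence, the observations $X_n$ and the underlying variables $\zeta_n$ are taken to be jointly stationary. Let $\mu$ be the distribution of $X_0$, let $X,\tilde X$ be independent with distribution $\mu$, and write $\F_a^b=\sigma(\zeta_i:a\le i\le b)$ and $\|Y\|_p=\E[\|Y\|^p]^{1/p}$.

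\begin{deff}[Absolute Regularity]
The sequence $(\zeta_n)_{n\in\Z}$ is absolutely regular if
\[
\beta_k=\E\Big[\sup_{A\in\F_k^\infty}\big(\Prob(A|\F_{-\infty}^0)-\Prob(A)\big)\Big]\xrightarrow{k\to\infty}0.
\]
\end{deff}

In particular, if $Y$ is $\F_{-\infty}^a$-measurable and $Z$ is $\F_{a+k}^\infty$-measurable, then the distribution of $(Y,Z)$ and the product of its marginals differ by at most $\beta_k$ on every measurable set. We call the largest such difference the total variation distance.

\begin{deff}[P-NED]
The sequence $(X_n)_{n\in\Z}$ is P-NED on $(\zeta_n)_{n\in\Z}$ if it has approximations $X_{i,k}=f_k(\zeta_{i-k},\dots,\zeta_{i+k})$ with
\[
\Prob(\|X_0-X_{0,k}\|>\epsilon)\le a_k\Phi(\epsilon)\qquad\text{for all }k\ge1,\ \epsilon>0,
\]
where $a_k\to0$ and $\Phi:(0,\infty)\to(0,\infty)$ is nonincreasing.
\end{deff}

\begin{deff}[Variation Condition, \citealp{DK}]
Let
\[
\omega_\epsilon(x,y)=\sup\big\{\|h(x',y')-h(x,y)\|:\|x'-x\|\le\epsilon,\ \|y'-y\|\le\epsilon\big\}.
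\]
The variation condition holds if for some $L,\epsilon_0>0$ we have $\E[\omega_\epsilon(X,\tilde X)^2]\le L\epsilon$ whenever $0<\epsilon<\epsilon_0$.
\end{deff}

\begin{deff}[Hoeffding's Decomposition]
For a measurable kernel that is antisymmetric, that is $h(x,y)=-h(y,x)$, we set
\[
h_1(x)=\E[h(x,\tilde X)],\qquad h_2(x,y)=h(x,y)-h_1(x)+h_1(y).
\]
\end{deff}

We state the limit theorem under the assumptions that our proof uses. The original statement is recovered in Corollary \ref{cor}.

\begin{thm}\label{thm1}
Let $(X_n)_{n\in\Z}$ be P-NED on an absolutely regular sequence $(\zeta_n)_{n\in\Z}$, and let $h$ be antisymmetric and satisfy the variation condition. Assume that for some $p>2$ and $\gamma>1$
\begin{equation}\label{ass}
M:=\sup_{j\ge1}\|h(X_0,X_j)\|_p<\infty\qquad\text{and}\qquad(\beta_k+\pi_k)^{1-2/p}=\mathcal O(k^{-\gamma}),
\end{equation}
where $\pi_k=\Prob(\|X_0-X_{0,k}\|>k^{-2\gamma})$. Then
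\[
\max_{1\le k<n}\frac1{n^{3/2}}\|U_{n,k}\|\xrightarrow{\mathcal D}\sup_{\lambda\in[0,1]}\|W(\lambda)-\lambda W(1)\|
\]
for an $H$-valued Brownian motion $W$ such that $W(1)$ has the covariance operator $S$ with
\[
\langle Sx,y\rangle=\sum_{i\in\Z}\Cov\big(\langle h_1(X_0),x\rangle,\langle h_1(X_i),y\rangle\big).
\]
\end{thm}

As $S$ is unknown in applications, critical values are computed from the bootstrap statistic
\[
U_{n,k}^\star=\sum_{i=1}^k\sum_{j=k+1}^nh(X_i,X_j)(\varepsilon_i+\varepsilon_j)
\]
with Gaussian multipliers $\varepsilon_i=\varepsilon_{i,n}$. We state their joint normality explicitly. It is also used in the proof of \cite{WW}.

\begin{thm}\label{thm2}
In the situation of Theorem \ref{thm1}, let $(\varepsilon_{1,n},\dots,\varepsilon_{n,n})$ be centered Gaussian vectors, independent of the observations, with $\Cov(\varepsilon_i,\varepsilon_j)=w(|i-j|/q_n)$. Suppose that $w$ is symmetric, continuous and integrable, $w(0)=1$, $q_n\to\infty$ and $q_n/n\to0$. Then, with an independent copy $W^\star$ of $W$,
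\begin{multline*}
\frac1{n^{3/2}}\Big(\max_{1\le k<n}\|U_{n,k}\|,\max_{1\le k<n}\|U^\star_{n,k}\|\Big)\\
\xrightarrow{\mathcal D}\Big(\sup_{\lambda\in[0,1]}\|W(\lambda)-\lambda W(1)\|,\sup_{\lambda\in[0,1]}\|W^\star(\lambda)-\lambda W^\star(1)\|\Big).
\end{multline*}
\end{thm}

\cite{WW} say that $h$ has uniform $m$-th moments under approximation if the $m$-th moments of $h(X_0,X_j)$, $h(X_0,X_{j,k})$ and $h(X_{0,k},X_{j,k})$ are bounded in $j$ and $k$. Their Theorems 1 and 3 are the following special case.

\begin{cor}\label{cor}
Let $(X_n)_{n\in\Z}$ be P-NED on an absolutely regular sequence, where for some $\delta>0$
\[
a_k\Phi\big(k^{-8\frac{\delta+3}\delta}\big)=\mathcal O\big(k^{-8\frac{(\delta+3)(\delta+2)}{\delta^2}}\big)\qquad\text{and}\qquad\sum_{k=1}^\infty k^2\beta_k^{\frac\delta{4+\delta}}<\infty.
\]
Let $h$ be antisymmetric and satisfy the variation condition. If $h$ is bounded or has uniform $(4+\delta)$-moments under approximation, then \eqref{ass} holds with $p=4+\delta$ and $\gamma=3$. So Theorems \ref{thm1} and \ref{thm2} apply.
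\end{cor}

For a bounded kernel, $p$ can be taken arbitrarily large, and the mixing rate $\beta_k=\mathcal O(k^{-b})$ with any $b>1$ is enough for the part of \eqref{ass} concerning $\beta_k$. The behaviour of the test under alternatives is a separate question, which we do not consider here.

\section{Auxiliary Results}

The assumptions of Theorem \ref{thm1} are in force in this section, and $C$ denotes constants that do not depend on any index. To treat both theorems at once, we use weights $c_1,\dots,c_n$. For Theorem \ref{thm1}, read $c_i=1$, and for Theorem \ref{thm2}, read $c_i=\varepsilon_i$. Since Theorem \ref{thm2} only concerns the joint distribution of observations and multipliers, we may take the multipliers independent of $(X_i,\zeta_i)_{i\in\Z}$.

\subsection{Coupling and Hoeffding Decomposition}

\begin{lem}\label{coupling}
Let $k\ge1$ and let $T\subset\Z$ have at most four elements. Suppose that $T$ is divided into two or three groups, each lying at least $3k$ to the left of the next. Then $(X_t)_{t\in T}$ can be coupled with a vector $(\hat X_t)_{t\in T}$ whose groups are independent and whose entries have distribution $\mu$, such that
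\[
G=\big\{\|X_t-\hat X_t\|\le2k^{-2\gamma}\text{ for all }t\in T\big\}\quad\text{satisfies}\quad\Prob(G^c)\le2\beta_k+8\pi_k.
\]
\end{lem}

\begin{proof}
Let $Y=(X_t)_{t\in T}$ and $Z=(X_{t,k})_{t\in T}$. Let the distribution of $(\hat Y,\hat Z)$ be the product of the distributions of the groups of $(Y,Z)$. Different groups of $Z$ depend on stretches of $(\zeta_n)$ at distance at least $k$. So $Z$ and $\hat Z$ have total variation distance at most $2\beta_k$, and we can couple them with $\Prob(Z\ne\hat Z)\le2\beta_k$. Now draw $Y$ from its conditional distribution given $Z$, and $\hat Y=(\hat X_t)_{t\in T}$ from its conditional distribution given $\hat Z$. Outside an event of probability at most $8\pi_k$, all entries of $Y-Z$ and $\hat Y-\hat Z$ have norm at most $k^{-2\gamma}$.
\end{proof}

\begin{lem}\label{moment}
It holds that $\|h(X,\tilde X)\|_p\le M$.
\end{lem}

\begin{proof}
Apply Lemma \ref{coupling} to the groups $\{0\}$ and $\{3k\}$, and let $\epsilon=2k^{-2\gamma}$. On $G$, the distance between $h(X_0,X_{3k})$ and $h(\hat X_0,\hat X_{3k})$ is at most $\omega_\epsilon(\hat X_0,\hat X_{3k})$, which tends to $0$ in $L_2$ as $k\to\infty$. So $h(X_0,X_{3k})$ converges in distribution to $h(X,\tilde X)$, and Fatou's lemma gives the claim.
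\end{proof}

Hence $h_1$ is defined on a set of full $\mu$-measure, and we will only evaluate it at variables with distribution $\mu$. By Jensen's inequality and antisymmetry, $\|h_1(X)\|_p\le M$ and $\E[h_1(X)]=0$. So $h_2$ is degenerate: $\E[h_2(x,X)]=\E[h_2(X,x)]=0$ for $\mu$-almost all $x$. With $\bar\omega_\epsilon(x)=\E[\omega_\epsilon(x,\tilde X)]$ and $\epsilon<\epsilon_0$, Jensen's inequality also gives
\begin{equation}\label{var1}
\|h_1(x')-h_1(x)\|\le\bar\omega_\epsilon(x)\ \text{ if }\|x'-x\|\le\epsilon,\qquad\|\bar\omega_\epsilon(X)\|_2\le\sqrt{L\epsilon}.
\end{equation}

\subsection{Linear Part}

Let $\xi_i=h_1(X_i)$ and $\G_j=\F_{-\infty}^j$. The operators $P_j=\E[\,\cdot\,|\G_j]-\E[\,\cdot\,|\G_{j-1}]$ are mutually orthogonal projections in $L_2$. We first check the condition of \cite{Ha}.

\begin{lem}\label{hannan}
We have $\xi_0=\sum_{j\in\Z}P_j\xi_0$ in $L_2$ and $\sum_{j\in\Z}\|P_j\xi_0\|_2<\infty$.
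\end{lem}

\begin{proof}
Let $k$ be large, let $V=\E[\xi_0|\F_{-k}^k]$, and let $X'$ be a conditionally independent copy of $X_0$ given $\F_{-k}^k$. With probability at least $1-2\pi_k$, both $X_0$ and $X'$ are within $k^{-2\gamma}$ of $X_{0,k}$. By Jensen's inequality, \eqref{var1} and H\"older's inequality,
\[
\|\xi_0-V\|_2^2\le\|h_1(X_0)-h_1(X')\|_2^2\le2Lk^{-2\gamma}+4M^2(2\pi_k)^{1-2/p}\le Ck^{-\gamma}.
\]
Let $V'=\E[V|\G_{-2k}]$, and let $\nu$ be the distribution of $(V,V')$ minus the product of its marginals. The measure $|\nu|$ has mass at most $2\beta_k$ and is dominated by the sum of these two distributions. As $\E[V]=0$, H\"older's inequality for $|\nu|$ yields
\[
\|V'\|_2^2=\E\langle V,V'\rangle=\int\langle u,v\rangle\,d\nu(u,v)\le(2\beta_k)^{1-2/p}(2M^p)^{2/p}\le Ck^{-\gamma}.
\]
Consequently,
\begin{align*}
\Big\|\xi_0-\sum_{-2k<j\le2k}P_j\xi_0\Big\|_2&\le\|\xi_0-\E[\xi_0|\G_{2k}]\|_2+\|\E[\xi_0|\G_{-2k}]\|_2\\
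&\le2\|\xi_0-V\|_2+\|V'\|_2\le Ck^{-\gamma/2}.
\end{align*}
This proves the first claim. By orthogonality and the Cauchy--Schwarz inequality, it also gives $\sum_{2^s<|j|\le2^{s+1}}\|P_j\xi_0\|_2\le C2^{s(1-\gamma)/2}$, which is summable in $s$.
\end{proof}

Put $d_{i,r}=P_i\xi_{i+r}$. By Lemma \ref{hannan} and stationarity, $\sum_r\|d_{0,r}\|_2<\infty$ and $\xi_i=\sum_rd_{i-r,r}$. So
\[
D_i=\sum_{r\in\Z}d_{i,r}
\]
defines a stationary sequence of square integrable martingale differences. It is ergodic, because absolute regularity implies that $(\zeta_n)$ is ergodic. Its covariance operator is $S$, since by orthogonality and stationarity
\[
\sum_{i\in\Z}\E[\langle\xi_0,x\rangle\langle\xi_i,y\rangle]=\sum_{i,r\in\Z}\E[\langle d_{0,r},x\rangle\langle d_{0,r+i},y\rangle]=\E[\langle D_0,x\rangle\langle D_0,y\rangle],
\]
where the series converge absolutely. Below we will use that for variables $Y_{i,n}$ which all have the distribution of one square integrable $Y$,
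\begin{equation}\label{max}
\E\Big[\max_{i\le n}\|Y_{i,n}\|^2\Big]\le\sqrt n+n\E\big[\|Y\|^2\mathbf 1_{\{\|Y\|^2>\sqrt n\}}\big]=o(n).
\end{equation}

\begin{prop}\label{linear}
As $n\to\infty$, $\ n^{-1/2}\max_{k\le n}\|\sum_{i=1}^kc_i(\xi_i-D_i)\|\to0$ in $L_2$.
\end{prop}

\begin{proof}
The $L_2$-norm in question is at most
\[
\sum_{r\in\Z}\frac1{\sqrt n}\bigg\|\max_{k\le n}\Big\|\sum_{i=1}^kc_i(d_{i-r,r}-d_{i,r})\Big\|\bigg\|_2.
\]
By Doob's inequality, applied conditionally on the weights, the $r$-th term is at most $4\|d_{0,r}\|_2$. By dominated convergence, it remains to show that each term tends to $0$. For fixed $r$, the difference $d_{i-r,r}-d_{i,r}$ is a sum of $|r|$ terms $\pm(m_{i-1}-m_i)$, where $(m_i)$ is a shift of the martingale difference sequence $(d_{i,r})_i$. Summation by parts gives
\[
\sum_{i=1}^kc_i(m_{i-1}-m_i)=c_1m_0-c_km_k+\sum_{i=1}^{k-1}(c_{i+1}-c_i)m_i.
\]
By \eqref{max}, the maximum over $k$ of the first two terms is $o(\sqrt n)$ in $L_2$. The last sum vanishes for $c_i=1$. For $c_i=\varepsilon_i$, Doob's inequality bounds the $L_2$-norm of its maximum by $2\|m_0\|_2\sqrt{n(2-2w(1/q_n))}=o(\sqrt n)$.
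\end{proof}

We quote the invariance principle for martingales in $\mathbb R^d$ (Theorem 7.1.4 of \citealp{EK}): if the rows of $(z_{i,n})_{i\le n}$ are square integrable martingale differences, $\E[\max_i|z_{i,n}|]\to0$, and $\sum_{i\le nt}z_{i,n}z_{i,n}^T\to t\Sigma$ in probability for all $t\in[0,1]$ and a fixed matrix $\Sigma$, then $(\sum_{i\le nt}z_{i,n})_{t\in[0,1]}$ converges weakly to a Brownian motion with covariance $\Sigma$. It extends to any separable Hilbert space in the usual way.

\begin{lem}\label{fclt}
Let the rows of $(m_{i,n})_{i\le n}$ be martingale differences in a separable Hilbert space, all distributed as one square integrable $m$ with covariance operator $\Gamma$. If for all $x$ and all $t\in[0,1]$
\begin{equation}\label{qv}
\frac1n\sum_{i\le nt}\langle m_{i,n},x\rangle^2\xrightarrow{\mathcal P}t\langle\Gamma x,x\rangle,
\end{equation}
then $(n^{-1/2}\sum_{i\le nt}m_{i,n})_{t\in[0,1]}$ converges weakly in the Skorokhod space to a Brownian motion with covariance operator $\Gamma$.
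\end{lem}

\begin{proof}
Let $\Pi_d$ be the projection onto the first $d$ vectors of an orthonormal basis. The projected processes converge by \eqref{max}, \eqref{qv} and polarization. By Doob's inequality, the expected squared supremum of the projection error is at most $4\|m-\Pi_dm\|_2^2$, both for every $n$ and for the Brownian motion. This bound tends to $0$ as $d\to\infty$, so the claim follows by testing against bounded Lipschitz functions.
\end{proof}

\subsection{Degenerate Part}

\begin{lem}\label{cov}
Let $\max(i_1,i_2)<\min(j_1,j_2)$ and put
\[
d=\max(|i_1-i_2|,|j_1-j_2|),\qquad g=\min(j_1,j_2)-\max(i_1,i_2).
\]
Then
\[
\big|\E\langle h_2(X_{i_1},X_{j_1}),h_2(X_{i_2},X_{j_2})\rangle\big|\le C\big(1+\min(d,g)\big)^{-\gamma}.
\]
\end{lem}

\begin{proof}
Write $\eta_s=h_2(X_{i_s},X_{j_s})$ for $s=1,2$, and $k=\lfloor\min(d,g)/3\rfloor$. As $\|\eta_s\|_p\le3M$, we may assume that $k$ is so large that $\epsilon=2k^{-2\gamma}<\epsilon_0$. Apply Lemma \ref{coupling} to the groups
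\[
\{i_1\},\{i_2\},\{j_1,j_2\}\quad\text{if }d=|i_1-i_2|,\qquad\{i_1,i_2\},\{j_1\},\{j_2\}\quad\text{otherwise},
\]
taken in increasing order, and let $\hat\eta_s=h_2(\hat X_{i_s},\hat X_{j_s})$. One argument of $\hat\eta_1$ is independent of the other three variables, so $\E\langle\hat\eta_1,\hat\eta_2\rangle=0$ by degeneracy.

Both pairs $(\hat X_{i_s},\hat X_{j_s})$ are distributed as $(X,\tilde X)$. Thus $\|\hat\eta_s\|_p\le3M$ by Lemma \ref{moment}. Moreover, on $G$
\[
\|\eta_s-\hat\eta_s\|\le\omega_\epsilon(\hat X_{i_s},\hat X_{j_s})+\bar\omega_\epsilon(\hat X_{i_s})+\bar\omega_\epsilon(\hat X_{j_s}),
\]
and the right side has $L_2$-norm at most $3\sqrt{L\epsilon}$. With the Cauchy--Schwarz inequality on $G$ and H\"older's inequality on $G^c$, we get
\begin{align*}
|\E\langle\eta_1,\eta_2\rangle|&=\big|\E\langle\eta_1-\hat\eta_1,\eta_2\rangle+\E\langle\hat\eta_1,\eta_2-\hat\eta_2\rangle\big|\\
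&\le18M\sqrt{L\epsilon}+36M^2\,\Prob(G^c)^{1-2/p}\le Ck^{-\gamma}.\qedhere
\end{align*}
\end{proof}

Our maximal inequality holds for arbitrary square integrable $Y_0=0,Y_1,\dots,Y_n$. From $\|Y_k\|^2=\sum_{i=1}^k\langle Y_i+Y_{i-1},Y_i-Y_{i-1}\rangle$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{agmon}
\E\Big[\max_{k\le n}\|Y_k\|^2\Big]\le2n\,\max_{k\le n}\|Y_k\|_2\,\max_{k\le n}\|Y_k-Y_{k-1}\|_2.
\end{equation}

\begin{prop}\label{degenerate}
Let $R_k=\sum_{i=1}^k\sum_{j=k+1}^nh_2(X_i,X_j)(c_i+c_j)$. Then
\[
\E\Big[\max_{k\le n}\|R_k\|^2\Big]=o(n^3).
\]
\end{prop}

\begin{proof}
We expand squared norms and apply Lemma \ref{cov}. The weights contribute a factor of absolute value at most $4$ to each covariance.

Consider the quadruples with $1\le i_1,i_2\le k<j_1,j_2\le n$. At most $8(l+1)n^2$ of them have $d=l$, as one sees by choosing $(i_1,j_1)$ first. At most $4ln^2$ have $g=l$, because the two inner indices lie on different sides of the cut at $k$ and so have at most $l$ possible positions. Hence, uniformly in $k$,
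\[
\|R_k\|_2^2\le Cn^2\sum_{l=0}^n(1+l)^{1-\gamma}=o(n^3).
\]
The increment consists of one row and one column:
\[
R_k-R_{k-1}=\sum_{j=k+1}^nh_2(X_k,X_j)(c_k+c_j)-\sum_{i=1}^{k-1}h_2(X_i,X_k)(c_i+c_k).
\]
In the squared norm of either sum, at most $2n$ terms have $d=l$ and at most $2n$ have $g=l$. So
\[
\|R_k-R_{k-1}\|_2^2\le Cn\sum_{l=0}^\infty(1+l)^{-\gamma}\le Cn.
\]
Now \eqref{agmon} gives the bound $Cn\cdot o(n^{3/2})\cdot n^{1/2}=o(n^3)$.
\end{proof}

\subsection{Dependent Wild Bootstrap}

The next lemma is needed only for Theorem \ref{thm2}.

\begin{lem}\label{mult}
Under the assumptions of Theorem \ref{thm2}, the following holds.
\begin{itemize}
\item[a)] $n^{-1}\max_{k\le n}|\sum_{i=1}^k\varepsilon_i|\to0$ in $L_2$.
\item[b)] Let $(Y_i)$ be identically distributed, integrable, real-valued and independent of the multipliers, and let $t\in[0,1]$. Then $n^{-1}\sum_{i\le nt}Y_iu_i\to0$ in $L_1$, both for $u_i=\varepsilon_i$ and for $u_i=\varepsilon_i^2-1$.
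\end{itemize}
\end{lem}

\begin{proof}
For integers $0\le a,b<n$, we have
\[
|w(a/q_n)-w(b/q_n)|^2=\big|\E[\varepsilon_1(\varepsilon_{1+a}-\varepsilon_{1+b})]\big|^2\le2-2w((a-b)/q_n).
\]
Taking $a=\lfloor sq_n\rfloor$, $b=\lfloor s'q_n\rfloor$ and $n\to\infty$ gives $|w(s)-w(s')|^2\le2-2w(s-s')$ for all $s,s'\ge0$. So $w$ is uniformly continuous. Being integrable, it vanishes at infinity. Together with $q_n/n\to0$, this shows that
\[
\rho_n:=\frac1{n^2}\sum_{i,j=1}^n|w(|i-j|/q_n)|\to0.
\]
By \eqref{agmon}, the second moment of the variable in a) is at most $2\sqrt{\rho_n}$. For b), joint normality gives $\Cov(\varepsilon_i^2,\varepsilon_j^2)=2\Cov(\varepsilon_i,\varepsilon_j)^2$, so $|\E[u_iu_j]|\le2|w(|i-j|/q_n)|$ in both cases. Truncating $Y_i$ at level $K$, we obtain
\[
\E\Big|\frac1n\sum_{i\le nt}Y_iu_i\Big|\le K\sqrt{2\rho_n}+2\E\big[|Y_1|\mathbf 1_{\{|Y_1|>K\}}\big].
\]
Let first $n$ and then $K$ tend to infinity.
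\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $A_k=\sum_{i=1}^k\xi_i$. By the definition of $h_2$,
\begin{equation}\label{dec}
U_{n,k}=nA_k-kA_n+\sum_{i=1}^k\sum_{j=k+1}^nh_2(X_i,X_j).
\end{equation}
The double sum is $o_P(n^{3/2})$ uniformly in $k$, by Proposition \ref{degenerate} with $c_i=1$. By the ergodic theorem, $m_{i,n}=D_i$ satisfies \eqref{qv} with $\Gamma=S$. So Lemma \ref{fclt} and Proposition \ref{linear} show that $(n^{-1/2}A_{\lfloor n\lambda\rfloor})_{\lambda\in[0,1]}$ converges weakly to $W$.

Now put $k=\lfloor n\lambda\rfloor$ in \eqref{dec} and divide by $n^{3/2}$. Replacing the factor $k$ of $A_n$ by $n\lambda$ causes an error of at most $n^{-3/2}\|A_n\|=o_P(1)$. The map $x\mapsto\sup_\lambda\|x(\lambda)-\lambda x(1)\|$ is continuous at continuous paths, and the theorem follows by continuous mapping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
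The variables $m_{i,n}=(D_i,\varepsilon_iD_i)$ in $H\oplus H$ are martingale differences for the filtration $\G_i\vee\sigma(\varepsilon_1,\dots,\varepsilon_n)$. Their distribution does not depend on $i$ or $n$ and has the covariance operator $S\oplus S$. With $x_i=\langle D_i,x\rangle$ and $y_i=\langle D_i,y\rangle$, we have
\[
\langle m_{i,n},(x,y)\rangle^2=x_i^2+y_i^2+2x_iy_i\varepsilon_i+y_i^2(\varepsilon_i^2-1),
\]
so \eqref{qv} holds by the ergodic theorem and Lemma \ref{mult} b). Let $A_k^\star=\sum_{i=1}^k\varepsilon_i\xi_i$. By Lemma \ref{fclt} and Proposition \ref{linear}, used for both choices of weights,
\begin{equation}\label{joint}
\frac1{\sqrt n}\big(A_{\lfloor n\lambda\rfloor},A^\star_{\lfloor n\lambda\rfloor}\big)_{\lambda\in[0,1]}\Rightarrow(W,W^\star).
\end{equation}
The array $(\xi_i-\xi_j)(\varepsilon_i+\varepsilon_j)$ is antisymmetric, so its sum over $i\le k<j\le n$ equals its sum over $i\le k$ and all $j\le n$. With $B_k=\sum_{i=1}^k\varepsilon_i$ and $c_i=\varepsilon_i$, this gives
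\[
U^\star_{n,k}=(nA_k^\star-kA_n^\star)+(B_nA_k-B_kA_n)+R_k.
\]
Uniformly in $k$, the second term is $o_P(n^{3/2})$ by \eqref{joint} and Lemma \ref{mult} a), and the third by Proposition \ref{degenerate}. We conclude from \eqref{dec} and \eqref{joint} by continuous mapping as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p=4+\delta$ and $\gamma=3$. Either assumption on $h$ gives $M<\infty$. The exponent $1-2/p=\frac{2+\delta}{4+\delta}$ is larger than both $\frac12$ and $\frac\delta{4+\delta}$. As $\beta_k\le1$ is nonincreasing,
\[
k^3\beta_k^{1-2/p}\le3\sum_{l=1}^kl^2\beta_l^{\frac\delta{4+\delta}}\le C.
\]
Finally, $k^{-6}\ge k^{-8(\delta+3)/\delta}$ implies $\pi_k\le a_k\Phi(k^{-8(\delta+3)/\delta})=\mathcal O(k^{-8})$, so $\pi_k^{1-2/p}=\mathcal O(k^{-4})$. This proves \eqref{ass}.
\end{proof}

\end{document}
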